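# The Largest Possible Rate Gains in Full-Duplex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**—A full-duplex radio can at most double the rate of a link, and doubling is also the usual benchmark for networks. We determine how large the gain can be in Gaussian networks. We compare Shannon capacities, so the half-duplex network may use any code, relaying strategy, and time-division schedule. Let $\chi$ be the chromatic number of the graph that joins two full-duplex stations when one of them hears the other. We prove that *full-duplex enlarges the capacity region by a factor of at most $\chi+1$, and that this factor is the best possible for every $\chi$*, already in static single-antenna, single-channel networks. In terms of the number $n$ of stations, *the largest gain is $\Theta(n)$*: we give an uplink with phase fading that has one degree of freedom under time-division duplex and at least $n/4$ under full-duplex. Without fading we obtain a gain of $\Omega(\sqrt n)$. The gains tolerate remaining self-interference, and both growth rates are reached at an SNR that is polynomial in $n$.

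## I. Introduction

A full-duplex (FD) station sends and receives in the same band at the same time. A half-duplex (HD) station has to alternate, typically by time-division duplex (TDD). Receivers that suppress their self-interference (SI) to about the noise floor have been built [3], but they require costly hardware. It is therefore important to know how much rate they can add.

For small configurations, the answer is well understood. Marašević, Zhou, Krishnaswamy, Zhong, and Zussman [1] considered a base station (BS) serving one or two mobile stations (MSs). They expressed the extension of the TDD rate region in terms of the signal-to-noise ratios (SNRs) and the remaining SI. On a single channel, the extension never exceeds 100%. Information-theoretic studies of larger networks have also found gains of at most two [6]–[8]. Larger gains have been reported, but against particular HD protocols or scheduling models [11]–[13].

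This leaves a basic question unanswered: *by what factor can FD increase the capacity of a wireless network?* In particular, is the factor bounded by a constant? The capacity of a network with many flows is unknown in either mode. To establish a large gain, one must rule out all HD schemes, including those based on interference alignment, network coding, or cooperation.

### A. Summary of Contributions

*We show that the FD gain is unbounded, and we identify its exact worst-case value.* The gain $\Gamma$ of a network is the smallest factor by which its TDD capacity region must be scaled to contain its FD capacity region. Let $n$ be the number of stations. Let $\chi$ be the number of colors needed to color the FD stations so that none of them hears another of its own color.

**Theorem I.1.** *Fix any ratio of remaining SI to noise, and any $\epsilon>0$.*

*(a) Every network satisfies $\Gamma\le\min\{\chi+1,\,n\}$, for all flows and at every SNR.*

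*(b) For every $\chi\ge1$, there is a static single-channel network with this value of $\chi$ in which FD multiplies the sum capacity by at least $\chi+1-\epsilon$. For every $n=2L^2$ with $L\ge2$, there is a static single-channel network of $n$ stations in which the factor is at least $\sqrt{n/8}$.*

*(c) For every even $n\ge4$, there is a single-channel network of $n$ stations with phase fading in which FD multiplies the sum capacity by at least $n/4-\epsilon$.*

**General Networks.** Part (a) follows from an elementary emulation argument. Doubling is its special case $\chi=1$, which covers a single FD BS with any number of HD users and relays. By part (b), the bound of two fails in general once FD stations hear each other.

**Static Networks.** Our networks are uplinks in which only the BSs are FD. The BSs form chains, and each BS hears its predecessors. If all of them forward their observations at once, each receives a partial sum that cancels its interference. An FD chain obtains all the partial sums in one slot.

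The main step is to prove that no HD code can do anything comparable. An HD station is silent whenever it listens, so its observation is unchanged if its own signal is added to the sum that it hears. We use this to recover all observations, and then all messages, from a few sums of transmitted signals. Part (b) holds even if the HD stations choose when to listen on the basis of their data.

**Fading Networks.** When the MSs do not know the phases of their channels, one such sum determines all messages. This gives part (c), which matches part (a) within a factor of four.

**Numerical Results.** At an SNR of 40 dB, with SI at the noise level, the network of part (c) has a gain above 2 with 16 cells and above 12 with 256 cells. These networks are designed examples. They establish the limit of what FD can provide, and we do not claim that typical deployments approach it.

### B. Organization of the Paper

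Section II discusses earlier work, and Section III defines the model. Sections IV, V, and VI prove parts (a), (b), and (c) of Theorem I.1. Section VII evaluates the bounds at finite SNR, and Section VIII lists open problems. The appendix treats perturbed channel gains.

## II. Related Work

The rate regions of FD links with remaining SI were studied in [1], [2]. The capacity of the two-hop FD relay channel was found in [4], and that of a three-node FD cell was approximated in [5]. Each of these networks has at most three stations.

For larger networks, Cadambe and Jafar [6] considered fully connected, generic, time-varying channels. They showed that FD adds no degrees of freedom when sources and destinations are disjoint, and found roughly a doubling for all-to-all traffic. In the multicell model of Chae, Jeon, and Lim [7], the gain in degrees of freedom is at most two. The closest precedent for our fading scheme is due to Vaze and Varanasi [8], whose receivers first listen and then forward simultaneously. This raises the degrees of freedom of a two-user channel from $1$ to $4/3$, relative to receivers that never transmit.

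Network-wide gains under specific interference and access models were bounded in [9], [10]. Gains above two were reported for multi-hop scheduling [11], for cut-through forwarding [12], and for backhaul under latency constraints [13]. These comparisons restrict the HD scheme. To our knowledge, no unbounded separation between FD and HD Shannon capacities was known for Gaussian networks.

Several of our tools are standard. Edge colorings have been used to construct HD schedules [14]. Our FD schemes use interference neutralization [15] and the decoding of very strong interference [16]. Decoding all messages in sequence from one signal is the idea behind the acyclic bound for index coding [17]. The use of rotation invariance in converses for fading channels appears in [18]. That a data-dependent HD schedule can itself carry information was shown in [19], [20]. Our contribution is the construction of networks in which sequential decoding succeeds for every HD code but fails for an FD code.

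## III. Model

A network has $n$ single-antenna stations and $K$ orthogonal channels. In slot $t$, the signal arriving at station $v$ on channel $k$ is

$$
Y_{v,k}(t)=\sum_{u\ne v}h_{uv,k}\,\theta_u(t)\,X_{u,k}(t)+Z_{v,k}(t).
$$

The noise samples are independent $\mathcal{CN}(0,1)$ variables. The complex gains $h_{uv,k}$ are fixed and known to all stations. We say that $v$ *hears* $u$ if $h_{uv,k}\ne0$ for some $k$.

A station $u$ is either *static*, with $\theta_u(t)=1$, or *fading*, with $\theta_u(t)$ uniform on the unit circle. The phases are independent across stations and slots, and independent of the noise. A network is static if all of its stations are. A listening station observes its arriving signal and the current phases of the stations that it hears.

Each flow carries an independent, uniformly distributed message from a source to a destination. In a code of length $N$, a station's action in slot $t$ is an arbitrary function of its messages, its private randomness, and its observations before slot $t$. Each station obeys

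$$\sum_{t,k}\mathbb E|X_{u,k}(t)|^2\le NP.$$

Unequal power budgets can be absorbed into the gains. The capacity region is the closure of the set of rate vectors achievable with vanishing average error probability. Logarithms are base 2. A signal written without a time index denotes the entire sequence.

### A. Duplex Modes and Remaining SI

**TDD.** In each slot, a station either listens and is silent, or transmits and observes nothing. The schedule is arbitrary and is fixed as part of the code.

**Adaptive HD.** The same restriction is imposed on each channel separately. The choice between listening and transmitting may depend on everything that the station knows. This mode includes TDD and frequency-division duplex.

**FD.** The stations in a given set $\mathcal F$ listen in every slot and may transmit at the same time. The others use TDD. On each channel on which it transmits, an FD station receives additional independent $\mathcal{CN}(0,\gamma)$ noise. Here $\gamma\ge0$ is the SI-to-noise ratio (XINR) of [1], which we charge at its full-power value.

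### B. Rate Gain

We write $r_{\rm TDD}$, $r_{\rm HD}$, and $r_{\rm FD}$ for the sum capacities in the three modes, and $\mathcal C_{\rm TDD}$ and $\mathcal C_{\rm FD}$ for the TDD and FD capacity regions.

**Definition III.1.** The *gain* of a network is $\Gamma=\inf\{\lambda\ge1:\mathcal C_{\rm FD}\subseteq\lambda\,\mathcal C_{\rm TDD}\}$. Its *FD graph* has vertex set $\mathcal F$, with an edge between two stations if at least one hears the other. The chromatic number of this graph is $\chi$.

Clearly, $r_{\rm FD}/r_{\rm HD}\le r_{\rm FD}/r_{\rm TDD}\le\Gamma$.

## IV. General Networks

In this section, we prove Theorem I.1(a). We also record an estimate that is used in both of our converses.

### A. Upper Bound on the Gain

**Lemma IV.1.** *Every network satisfies $\Gamma\le\chi+1$. If all stations are FD, then $\Gamma\le\chi$. Consequently, $\Gamma\le n$.*

*Proof:* Let $V_1,\dots,V_\chi$ be the color classes, let $V_0$ be the set of stations outside $\mathcal F$, and put $q=\chi+1$. Given an FD code, replace each slot by $q$ sub-slots numbered $0,\dots,\chi$.

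In sub-slot $j$, the transmitting stations of $V_j$ send $\sqrt q$ times their original symbols, and all other stations are silent. An FD station in $V_j$ listens in every sub-slot except $j$. A station of $V_0$ that was scheduled to listen does so in all $q$ sub-slots. This is a TDD schedule, and it preserves the average power.

Each listener adds its observations and divides by $\sqrt q$. An FD station hears nobody in its own class. Hence every listener $v$ obtains the complete sum $\sum_{u\neq v} h_{uv,k}\theta_uX_{u,k}$, where $\theta_u$ is the phase of $u$ in the sub-slot of its class. It also observes these phases for the stations that it hears.

The noise is independent across listeners and channels, with variance $(q-1)/q$ or $1$. Each station adds private Gaussian noise to restore the original variance, including the SI. The emulated slot now has exactly the law of an FD slot. The error probability is therefore unchanged, and all rates are divided by $q$.

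If $V_0$ is empty, omit sub-slot $0$ and take $q=\chi\le n$. Otherwise, $\chi+1\le n$. ∎

### B. Information in a Low-Dimensional Signal

**Lemma IV.2.** *Let $Z(1),\dots,Z(N)$ be independent standard complex Gaussian vectors, independent of $(M,\Omega)$. Let $\Phi(t)=B(t)+Z(t)$, where $B(t)$ is a function of $(M,\Omega,Z(1),\dots,Z(t-1))$. Let $B^\perp(t)$ be the component of $B(t)$ orthogonal to a fixed subspace of dimension $m$. If $\sum_t\mathbb E\|B(t)\|^2\le N\Pi$ and $\sum_t\mathbb E\|B^\perp(t)\|^2\le N\eta$, then*

$$I(M;\Phi\mid\Omega)\le Nm\log(1+\Pi)+N\eta\log e.$$

*Proof:* After a unitary change of coordinates, the subspace is spanned by the first $m$ coordinates. Conditioning also on the past noise shows that

$$h\big(\Phi(t)\mid M,\Omega,\Phi(1),\dots,\Phi(t-1)\big)\ge h(Z(t)).$$

Since $B(t)$ and $Z(t)$ are independent, the Gaussian maximum-entropy bound gives

$$I(M;\Phi\mid\Omega)\le\sum_t\big[h(\Phi(t))-h(Z(t))\big]\le\sum_{t,j}\log\big(1+\mathbb E|B_j(t)|^2\big).$$

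Apply Jensen's inequality to the terms with $j\le m$, and $\log(1+x)\le x\log e$ to the others. ∎

Outside the appendix, we need only the case $\eta=0$.

## V. Static Networks

In this section, we show that the factor $\chi+1$ cannot be improved. We define a family of networks, give an FD scheme for it, and bound the sum rate of every HD code.

### A. The Grid Network

Fix $d,L\ge2$. There is a cell $(c,i)$ for each *column* $c\in\{1,\dots,d\}$ and each *level* $i\in\{1,\dots,L\}$. A cell contains one MS and one BS, so $n=2dL$. The MS has a message $M_{c,i}$ for its BS. The MSs hear nobody.

On the *main channel*, the MS sends $S_{c,i}$ and the BS sends $X_{c,i}$. Write $J_{c,i}=\sum_{c'\ne c}S_{c',i}$. The signal arriving at BS $(c,i)$ is

$$
Y_{c,i}=S_{c,i}+A\,J_{c,i}+\sum_{j<i}\big(X_{c,j}-J_{c,j}\big)+Z_{c,i}. \tag{1}
$$

We consider two versions of the network.

- The *single-channel grid* has only the main channel. The gain $A>0$ is given by $A^2=dL(P+2+\gamma)(1+P)^d$.
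- The *two-channel grid* has $A=0$ and an auxiliary channel. On that channel, MS $(c,i)$ sends $S'_{c,i}$, and BS $(c,i)$ receives $Y'_{c,i}=\sum_{c'\ne c}S'_{c',i}+Z'_{c,i}$. All gains in this version are $0$ or $\pm1$.

The set $\mathcal F$ consists of the BSs at levels $1,\dots,L-1$. The FD graph is a disjoint union of $d$ cliques, and $\chi=L-1$.

### B. FD Sum Rate

**Lemma V.1.** *For $P\ge d$, both versions satisfy*

$$r_{\rm FD}\ge dL\log\Big(1+\frac{P}{d(L+\gamma)}\Big).$$

*Proof:* **Two channels.** MS $(c,i)$ uses a Gaussian codeword $w_{c,i}$ of power $P/d$. It sends $w_{c,i}(t)$ on the auxiliary channel in slot $t$ and on the main channel in slot $t+1$. Each FD BS sends $X_{c,i}(t+1)=Y'_{c,i}(t)$. The powers used are $2P/d\le P$ and $(d-1)P/d+1\le P$. By (1), BS $(c,i)$ observes

$$w_{c,i}(t)+\sum_{j<i}Z'_{c,j}(t)+Z_{c,i}(t+1),$$

together with its SI. This is a Gaussian channel with noise variance at most $L+\gamma$.

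**One channel.** Fix $R<\log(1+P/(d(2+\gamma)))$, and split each message into many parts of rate $R$. In each block, every MS uses two fresh, independent Gaussian codebooks. In block $b$, it sends the sum of a codeword $w_{c,i}$ of power $P/d$ for part $b$ and a codeword $w'_{c,i}$ of power $1/(dL)$ for part $b+1$. The first block contains only $w'$, and the last only $w$.

Suppose that, at the start of block $b$, every BS knows part $b$ of the other $d-1$ messages of its level. Each FD BS $(c,i)$ sends $\sum_{c'\ne c}w_{c',i}$. This cancels all the $w$ terms in the sum over $j<i$ in (1). After subtracting the known term $A\sum_{c'\ne c}w_{c',i}$, BS $(c,i)$ has

$$w_{c,i}+A\sum_{c'\ne c}w'_{c',i}+\xi_{c,i}.$$

Here $\xi_{c,i}$ consists of noise, SI, and at most $dL$ other codewords $w'$ with gains $\pm1$. Over the code ensemble, it is independent white Gaussian noise of variance at most $2+\gamma$.

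The BS first decodes the $d-1$ amplified codewords, treating the rest as noise. They form a Gaussian multiple-access channel in which each user has $\mathrm{SNR}\ge(1+P)^d$. Decoding succeeds if $sR<\log(1+s\,\mathrm{SNR})$ for $1\le s\le d-1$ [21, Ch. 4]. This holds because $R<\log(1+P)$, and it establishes the hypothesis for block $b+1$. The BS then subtracts these codewords and decodes $w_{c,i}$, which is possible by the choice of $R$.

The expected powers are strictly below $P$. A station stays silent in any block in which it would exceed its budget, and we count this as an error. A union bound over the first error shows that the error probability vanishes as the block length grows. The rate tends to $R$ as the number of blocks grows, and $2+\gamma\le L+\gamma$. ∎

### C. HD Sum Rate

**Lemma V.2.** *Both versions satisfy, for every value of $A$,*

$$r_{\rm TDD}\le(d+L-1)\log(1+n^3P),\qquad r_{\rm HD}\le(d+L-1)\log(1+n^3P)+n.$$

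*Proof:* Consider a sequence of adaptive HD codes with vanishing error probability. Let $M$ collect the messages. Let $\Omega$ collect all private randomness and all noise other than the main-channel noises $Z_{c,i}$. For a cell $a=(c,i)$, define:

- $W_a=(M_{c',i})_{c'\ne c}$, the other messages of its level;
- $\bar Y_a=Y_a-AJ_a$, which is defined in every slot, whether or not the BS listens;
- $T_a$, the set of slots in which the BS listens on the main channel;
- $O_a=\big(T_a,(\bar Y_a(t))_{t\in T_a}\big)$.

Let $T$ collect the sets $T_a$. We have $H(T_a)\le N$, and $H(T_a)=0$ under TDD.

An MS hears nobody, so its signals are functions of its message and $\Omega$. Thus $J_a$, and $Y'_a$ if present, are functions of $(W_a,\Omega)$. By induction over the slots,

$$
\text{the observations, signals, and decision of BS } a \text{ are functions of }(O_a,W_a,\Omega). \tag{2}
$$

**Step 1: the decoder does not need $W_a$.** By (2) and Fano's inequality, $H(M_a\mid O_a,W_a,\Omega)=o(N)$.

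A BS hears only MSs at its own level or lower, and BSs at lower levels. Therefore $(M_a,\bar Y_a)$ is a function of $M_a$, the messages at levels below $i$, the main-channel noises, and $\Omega$. It follows that

$$I(M_a,\bar Y_a;W_a\mid\Omega)=0. \tag{3}$$

Since $O_a$ is a function of $(\bar Y_a,T_a)$, we obtain

$$
\begin{aligned}
H(M_a\mid O_a,\Omega)&=I(M_a;W_a\mid O_a,\Omega)+o(N)\\
&\le I(M_a,\bar Y_a,T_a;W_a\mid\Omega)+o(N)\\
&\le H(T_a)+o(N).
\end{aligned} \tag{4}
$$

**Step 2: a low-dimensional signal.** Define

$$F_c=\sum_{j=1}^L(S_{c,j}+X_{c,j}),\qquad G_j=\sum_{c=1}^dS_{c,j},\qquad \Phi_{c,i}=F_c-\sum_{j<i}G_j+Z_{c,i}.$$

In each slot, the noiseless part of $\Phi$ is an array of the form $(f_c-g_i)_{c,i}$. Such arrays form a space of dimension $d+L-1$. Each entry is a combination of the $n$ main-channel signals with coefficients in $\{0,\pm1\}$, so its average power is at most $n^2P$. The total over the $n/2$ entries is at most $n^3P/2$. Lemma IV.2 gives

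$$I(M;\Phi\mid\Omega)\le N(d+L-1)\log(1+n^3P). \tag{5}$$

**Step 3: recovering the observations.** Substituting $J_{c,j}=G_j-S_{c,j}$ into (1) gives

$$\Phi_{c,i}-\sum_{j>i}(S_{c,j}+X_{c,j})=\bar Y_{c,i}+X_{c,i}. \tag{6}$$

Let $Q_i$ consist of $(\Phi,T,\Omega)$ and all messages at levels above $i$. We show by downward induction that $Q_i$ determines $O_{c,i}$ for every $c$.

Assume that this holds at all levels $j>i$. For each such $j$, the collection $Q_i$ contains $Q_j$ and all messages of level $j$. It therefore determines $S_{c,j}$ and, by (2), $X_{c,j}$. Hence it determines the left side of (6). *The HD constraint gives $X_{c,i}(t)=0$ for $t\in T_{c,i}$.* On these slots, the right side of (6) equals $\bar Y_{c,i}$. So $Q_i$ determines $O_{c,i}$.

**Step 4: summing the rates.** Apply the chain rule from the highest level to the lowest. Step 3 and (4) give

$$H(M\mid\Phi,T,\Omega)\le\sum_{c,i}H(M_{c,i}\mid Q_i)\le\sum_aH(M_a\mid O_a,\Omega)\le\sum_aH(T_a)+o(N).$$

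Consequently,

$$H(M)\le I(M;\Phi,\Omega)+2\sum_aH(T_a)+o(N). \tag{7}$$

Since $M$ and $\Omega$ are independent, (5) bounds the first term. The second term is zero under TDD and at most $2dLN=nN$ in general. Divide by $N$ and let $N\to\infty$. ∎

### D. Rate Gains

*Proof of Theorem I.1(b):* Lemmas V.1 and V.2 show that, for fixed $d$, $L$, and $\gamma$,

$$\liminf_{P\to\infty}\frac{r_{\rm FD}}{r_{\rm HD}}\ge\frac{dL}{d+L-1}.$$

Take $L=\chi+1$. The right side tends to $\chi+1$ as $d\to\infty$, so it suffices to choose $d$, and then $P$, large enough. For $d=L$, the right side is $L^2/(2L-1)>L/2=\sqrt{n/8}$. ∎

With two channels, a polynomial SNR is enough.

**Corollary V.3.** *The two-channel grid with $d=L$, $P=n^3$, and $\gamma\le L$ satisfies $r_{\rm FD}/r_{\rm TDD}\ge\sqrt n/9$.*

*Proof:* The ratio is at least $\sqrt{n/8}\cdot\log(1+n^2)/\log(1+n^6)$, and $(1+n^2)^3\ge1+n^6$. ∎

### E. Perturbed and Reciprocal Channels

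The separation holds on an open set of channel gains, so it does not require exact algebraic relations among them. The following proposition is proved in the appendix.

**Proposition V.4.** *Let $P\ge4$. Change every gain of the two-channel grid, including the zero gains, by at most $\delta=1/(n^2\sqrt P)$ in modulus. Then both bounds of Lemma V.2 hold with $1$ added to their right sides, and*

$$r_{\rm FD}\ge dL\log\frac{P}{4d(L+\gamma)}.$$

**Corollary V.5.** *Gains of $\Omega(\sqrt n)$ occur in static networks with reciprocal channels, if the stations may have different power budgets.*

*Proof:* Start from the two-channel grid with $d=L$. Put $\ell(u)=0$ for an MS and $\ell(u)=i$ for a BS at level $i$. Every link goes from a smaller value of $\ell$ to a larger one. Give station $u$ the budget $P\delta^{2\ell(u)}$. For $\ell(u)<\ell(v)$, let the gain between $u$ and $v$ be $h_{uv,k}\delta^{-\ell(u)}$ in both directions. After all budgets are normalized to $P$, the forward gain is $h_{uv,k}$ and the reverse gain has modulus at most $\delta$. Apply Proposition V.4 with $P$ large. ∎

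## VI. Networks with Phase Fading

In this section, we obtain a gain that is linear in $n$. The grid needed many columns to make Step 1 of Lemma V.2 useful. With phase fading, a symmetry takes the place of that step, and one chain is enough.

### A. The Line Network

There are $L\ge2$ cells and one channel, so $n=2L$. MS $i$ is fading, hears nobody, and has a message $M_i$ for BS $i$. The BSs are static, and $\mathcal F$ consists of the first $L-1$ of them.

Let $\omega$ be a primitive sixth root of unity, so that $|\omega|=1$ and $\omega+\omega^{-1}=1$. With $S_i$ and $X_i$ denoting the MS and BS signals, BS $i$ receives

$$Y_i=\omega\,\theta_iS_i+\sum_{j<i}(\theta_jS_j+X_j)+Z_i.$$

Thus every BS hears all earlier cells with gain $1$ and its own MS with gain $\omega$.

### B. FD Sum Rate

**Lemma VI.1.** *For $P\ge1$, the line network satisfies*

$$r_{\rm FD}\ge\frac L2\log\Big(1+\frac{P}{L(2+\gamma)}\Big).$$

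*Proof:* Group the slots into pairs. In the first slot, the BSs are silent and the MSs send independent Gaussian code symbols of power $P$. Put $\sigma_i=\sum_{j\le i}\theta_jS_j$, with $\sigma_0=0$. BS $i$ observes $U_i=\omega\theta_iS_i+\sigma_{i-1}+Z_i$. Since $1-\omega^{-1}=\omega$,

$$\sigma_i=\omega\,\sigma_{i-1}+\omega^{-1}(U_i-Z_i).$$

Solving this recursion gives

$$\sigma_{i-1}=\omega^{i-1}\sum_{j<i}\omega^{-j-1}(U_j-Z_j). \tag{8}$$

In the second slot, the MSs are silent, and each BS $j<L$ sends $\omega^{-j-1}U_j/\sqrt L$. Its power is $(jP+1)/L\le P$. At the same time, BS $i$ observes

$$U_i'=L^{-1/2}\sum_{j<i}\omega^{-j-1}U_j+Z_i',$$

where $Z_i'$ includes the SI and has variance at most $1+\gamma$. By (8), the difference $U_i-\sqrt L\,\omega^{i-1}U_i'$ equals $\omega\theta_iS_i$ plus independent Gaussian noise. The variance of this noise is at most $i+L(1+\gamma)\le L(2+\gamma)$. BS $i$ knows $\theta_i$, so each MS gets one use of an interference-free channel in every two slots. ∎

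### C. TDD Sum Rate

**Lemma VI.2.** *The line network satisfies $\log(1+P)\le r_{\rm TDD}\le\log(1+n^3P)$.*

*Proof:* A single active MS attains the lower bound. For the upper bound, consider a sequence of TDD codes with vanishing error probability. Let $T_i$ be the fixed set of slots in which BS $i$ listens. Let $\Omega$ collect all private randomness and the noise at the MSs, and let $\Theta=(\theta_1,\dots,\theta_L)$. Define

$$D_i=\sum_{j<i}(\theta_jS_j+X_j)+Z_i,\qquad O_i=(\theta_iS_i+D_i)\big|_{T_i}.$$

**Step 1: the decoder does not need the factor $\omega$.** Fano's inequality gives

$$H\big(M_i\,\big|\,(\omega\theta_iS_i+D_i)|_{T_i},\ \theta_1,\dots,\theta_i,\ \Omega\big)=o(N). \tag{9}$$

MS $i$ observes no phases, and no station in an earlier cell hears a station in cell $i$ or later. Hence the sequence $\theta_i$ is independent of $(M_i,S_i,D_i,\theta_1,\dots,\theta_{i-1},\Omega)$. It has the same law as $\omega^{-1}\theta_i$. Replacing $\theta_i$ by $\omega^{-1}\theta_i$ in (9) therefore leaves the entropy unchanged. Conditioning on $\omega^{-1}\theta_i$ is the same as conditioning on $\theta_i$, so

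$$H(M_i\mid O_i,\Theta,\Omega)=o(N). \tag{10}$$

**Step 2: a one-dimensional signal.** Let $F=\sum_{j=1}^L(\theta_jS_j+X_j)$ and $\Phi_i=F+Z_i$. The noiseless part of $\Phi(t)$ is a multiple of the all-ones vector. Its total average power is at most $Ln^2P\le n^3P$. By Lemma IV.2,

$$I(M;\Phi\mid\Theta,\Omega)\le N\log(1+n^3P). \tag{11}$$

**Step 3: recovering the observations.** Let $Q_i=(\Phi,\Theta,\Omega,M_{i+1},\dots,M_L)$. We show by downward induction that $Q_i$ determines $O_i$.

Assume this for all $j>i$. For each such $j$, the collection $Q_i$ determines $O_j$ and $S_j$. It thus determines the actual observation of BS $j$,

$$Y_j|_{T_j}=O_j+(\omega-1)(\theta_jS_j)|_{T_j},$$

and hence $X_j$. Therefore $Q_i$ determines

$$\Phi_i-\sum_{j>i}(\theta_jS_j+X_j)=\theta_iS_i+D_i+X_i.$$

Since $X_i$ vanishes on $T_i$, the restriction of this sequence to $T_i$ is $O_i$.

**Step 4: summing the rates.** The chain rule, Step 3, and (10) give

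$$H(M\mid\Phi,\Theta,\Omega)=\sum_iH(M_i\mid Q_i)=o(N).$$

Together with (11), this yields $H(M)\le N\log(1+n^3P)+o(N)$. ∎

### D. Rate Gains

*Proof of Theorem I.1(c):* With $L=n/2$, Lemmas VI.1 and VI.2 give

$$\frac{r_{\rm FD}}{r_{\rm TDD}}\ge\frac n4\cdot\frac{\log\Big(1+\dfrac{2P}{n(2+\gamma)}\Big)}{\log(1+n^3P)}. \tag{12}$$

The right side tends to $n/4$ as $P\to\infty$. ∎

For bounded $\gamma$, the right side of (12) is already $\Omega(n)$ at $P=n^2$. The SI also need not be near the noise floor. If $\gamma=P^\beta$ with $0\le\beta<1$, the right side tends to $(1-\beta)n/4$.

## VII. Numerical Evaluation

Table I evaluates (12) for $\gamma=1$, which corresponds to SI at the noise level [3]. All links of the line network have unit magnitude, so $P$ is the SNR of each link. The entries are rounded down, and each is a lower bound on the gain over every TDD code.

**Table I.** Guaranteed gain in the line network.

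| Cells $L$ | SNR 30 dB | SNR 40 dB | SNR 50 dB |
|---|---|---|---|
| 16 | 1.4 | 2.1 | 2.7 |
| 64 | 2.7 | 5.3 | 7.6 |
| 256 | 4.1 | 12.1 | 20.6 |

These SNRs lie in the range that was examined for single links in [1].

## VIII. Conclusion and Future Work

The largest factor by which FD can enlarge the capacity region of a Gaussian network is $\chi+1$, where $\chi$ is the chromatic number of the FD graph. Over networks of $n$ stations with phase fading allowed, it is $\Theta(n)$. The gains arise because FD stations can all contribute to a sum over the air while each of them reads a different part of it.

Three questions remain open. First, for static networks our bounds in terms of $n$ are $\Omega(\sqrt n)$ and $n$, and they do not match. Second, our linear lower bound is proved against TDD; against adaptive HD we have proved only $\Omega(\sqrt n)$. Third, our networks rely on one-directional interference, and Corollary V.5 obtains reciprocity only through very unequal power budgets. We do not know whether the gain is bounded when the channels are reciprocal and all budgets are equal.

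## Appendix

*Proof of Proposition V.4:* Let $e_{uv,k}$ be the changes in the gains. They add the term

$$E_{v,k}(t)=\sum_{u\ne v}e_{uv,k}X_{u,k}(t)$$

to the signal arriving at station $v$ on channel $k$. Recall that $n=2dL\ge8$.

**FD rate.** Use the two-channel scheme of Lemma V.1 with codeword power $P/(2d)$. If the transmitted symbols on a channel have power at most $P$, each added term on that channel has root mean square at most $\delta n\sqrt P=1/n$. Only MSs transmit on the auxiliary channel. Each BS therefore uses power at most $(\sqrt{P/2}+1/n)^2+1\le P$.

The observation $Y_{c,i}(t+1)$ differs from $w_{c,i}(t)$ by noise of variance at most $L+\gamma$ and by at most $L$ added terms. Since $L/n\le1/4$, the mean square of the difference is at most

$$\big(\sqrt{L+\gamma}+1/4\big)^2\le2(L+\gamma).$$

This observation involves only code symbols of index $t$ and fresh noise. With independent Gaussian codebooks, the channel from $w_{c,i}(t)$ to $Y_{c,i}(t+1)$ is thus memoryless and Gaussian. Its mutual information is at least the logarithm of the signal power divided by this mean square. This gives the stated rate.

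**HD rates.** Put $\tilde Z=Z+E$ for every station, channel, and slot. The perturbed network is the original network driven by the noise $\tilde Z$. Repeat the proof of Lemma V.2, defining $\Omega$, $\bar Y_a$, and $\Phi$ with $\tilde Z$ in place of $Z$. All functional relations remain valid, including (2) and (6). Only (3) and the bound on $I(M;\Phi,\Omega)$ have to be replaced.

By the Cauchy–Schwarz inequality and the power constraints,

$$\sum_t\mathbb E\|E(t)\|^2\le\delta^2n^3NP=N/n.$$

Put $\kappa=(N/n)\log e$, and let $\Lambda$ collect the private randomness. Given $M$, $\Lambda$, and the past of $\tilde Z$, the vector $\tilde Z(t)$ is Gaussian with mean $E(t)$ and identity covariance. By the chain rule, the relative entropy of the law of $(M,\Lambda,\tilde Z)$ with respect to the law of $(M,\Lambda,Z)$ is at most $\kappa$.

Under the latter law, $W_a$ is independent of all the other components. Mutual information is at most the relative entropy with respect to any product law. Since $(M_a,\bar Y_a,\Omega)$ is a function of those other components, (3) is replaced by

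$$I(M_a,\bar Y_a;W_a\mid\Omega)\le\kappa.$$

This adds $\kappa$ to (4), and hence $dL\kappa$ to (7).

Next, $(\Phi,\Omega)$ consists of $\Lambda$ and the vectors $\Psi(t)=B_0(t)+E(t)+Z(t)\in\mathbb C^{2n}$. Here $B_0(t)$ is the noiseless array of Step 2, padded with zeros. Apply Lemma IV.2 with $B=B_0+E$, with $\eta=1/n$, and with $\Pi=n^3P\ge(\sqrt{n^3P/2}+1)^2$. This gives

$$I(M;\Phi,\Omega)=I(M;\Psi\mid\Lambda)\le N(d+L-1)\log(1+n^3P)+\kappa.$$

In total, the bound on $H(M)$ increases by $(n/2+1)\kappa\le\tfrac58N\log e<N$. ∎
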